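\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ini}{{\mathrm{in}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[A short proof of blow-up suppression outside a disk]
{A short proof of blow-up suppression by Taylor--Couette flow outside a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong Taylor--Couette flow prevents chemotactic collapse in the
Patlak--Keller--Segel--Navier--Stokes system outside the unit disk, whatever
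the size of the data, and the cell density approaches a radial solution as the
amplitude grows. We give a short, self-contained proof of this theorem of
L.~Wang (arXiv:2611.25442), with the same hypotheses and conclusions. No
enhanced dissipation estimate is used. Instead, the time correlation of a
nonzero angular mode at two radii is shown to vanish in the limit when the radii
differ, and hence, by equicontinuity, when they agree. Boundedness and decay of
the radial solution follow from a logistic inequality and one explicit test
function. A single weighted energy estimate provides both the control at
infinity and the continuation criterion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and related results}
Let $r=|x|$ and $\Omega=\{x\in\mathbb R^2:r>1\}$. Cells of density $n$,
attracted by a chemical of concentration $c$ and carried by a fluid with
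velocity $v$ and pressure $P$, are modeled in $\Omega$ by the
Patlak--Keller--Segel--Navier--Stokes system
\begin{equation}\label{eq:original}
\begin{cases}
\partial_tn+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),
\qquad -\Delta c+c=n,\\
\partial_tv+v\cdot\nabla v+\nabla P=\Delta v+n\nabla r,
\qquad\nabla\cdot v=0.
\end{cases}
\end{equation}
Without a fluid, planar chemotaxis can concentrate a large mass in finite time.
That a prescribed flow can prevent this was shown by Kiselev and Xu \cite{KX} for
mixing flows and by Bedrossian and He \cite{BH} for shear flows. When the cells
act back on the fluid, suppression near Couette flow was obtained by Zeng, Zhang
and Zi \cite{ZZZ}; see \cite{CCWZ} for large data in the parabolic--parabolic
case.

For Taylor--Couette flow, the bounded annulus was treated by Cui, Wang and Wang
\cite{CWW}. The exterior domain, where the shear degenerates at infinity, was
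settled by L.~Wang \cite{W} with the help of the linear enhanced dissipation
estimates of Li, Zhang and Zhang \cite{LZZ}. We know of no other proof of the
exterior result. The one given here needs only energy estimates, the
Arzel\`a--Ascoli theorem, and textbook facts about the Laplace and heat
equations.

\subsection{Taylor--Couette flow}
Let $(r,\theta)$ be polar coordinates, with frame $(e_r,e_\theta)$. For
$A\geq1$, the field $U_A=A(r+r^{-1})e_\theta$ is a steady state of
\eqref{eq:original} with $n=c=0$. Put $u=v-U_A$ and $w=\curl u$. In the frame
that rotates with angular velocity $A$, the background flow becomes
\[
V=Ar^{-1}e_\theta,\qquad V\cdot\nabla=Ar^{-2}\partial_\theta,
\]
and one arrives at the system studied in \cite{W}:
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tn+(V+u)\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\
\partial_tw+(V+u)\cdot\nabla w=\Delta w-\nabla\cdot(ne_\theta),\\
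-\Delta c+c=n,\qquad\curl u=w,\qquad\nabla\cdot u=0,\\
n=c=w=u\cdot e_r=0\quad\text{on }r=1,\\
(n,u)|_{t=0}=(n_\ini,u_\ini).
\end{cases}
\end{equation}

\subsection{Main results}
We use the spaces
\begin{align*}
\cE_\tau&=C([0,\tau];L^2)\cap L^2(0,\tau;H_0^1),\\
\cS_\tau&=C([0,\tau];H_0^1)\cap L^2(0,\tau;H^2)\cap H^1(0,\tau;L^2).
\end{align*}
As in \cite{W}, a solution of \eqref{eq:system} is \emph{strong} if
$c(t)\in H_0^1$ and, on each compact interval $[0,\tau]$ of its existence,
\[
n\in\cS_\tau,\qquad
u\in C([0,\tau];H^2)\cap L^2(0,\tau;H^3)\cap H^1(0,\tau;H^1).
\]
The data are called \emph{admissible} if, with $w_\ini=\curl u_\ini$,
\begin{equation}\label{eq:data}
\begin{gathered}
0\leq n_\ini\in L^1\cap L^\infty\cap H_0^1,\qquad u_\ini\in H^2,\qquad
r^2n_\ini,\ r^2w_\ini\in L^2,\\
\nabla\cdot u_\ini=0,\qquad u_\ini\cdot e_r=w_\ini=0\quad\text{on }r=1.
\end{gathered}
\end{equation}
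The following local statement is proved in Appendix~\ref{app:local}.

\begin{proposition}[Local existence and uniqueness]\label{prop:local}
For admissible data and $A\geq1$, problem \eqref{eq:system} has a strong solution
on an interval $[0,T_*)$, $0<T_*\leq\infty$, with the following properties.
\begin{enumerate}
\item[(i)] Every strong solution with the same data coincides with it as long as
both exist.
\item[(ii)] For $\tau<T_*$, the pair $h=r^2(n,w)$ belongs to $\cE_\tau$, and
$\partial_th\in L^2(0,\tau;H^{-1})$. If $T_*<\infty$, then
$\|h(t)\|_{L^2}\to\infty$ as $t\to T_*$.
\item[(iii)] One has $n,c\geq0$ and $\|n(t)\|_{L^1}\leq\|n_\ini\|_{L^1}$.
\end{enumerate}
\end{proposition}

Our aim is to prove \cite[Theorem~1.1]{W}. We state it together with the
extension to unbounded time intervals in \cite[Remark~1.3]{W}.

\begin{theorem}[Wang]\label{thm:main}
Fix admissible data.
\begin{enumerate}
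\item[(i)] \textbf{Global existence and uniform bounds.}
There are $A_0\geq1$ and $M_0>0$, determined by the data, such that for
$A\geq A_0$ problem \eqref{eq:system} has exactly one global strong solution
$(n^A,c^A,u^A,w^A)$, and
\[
\|n^A(t)\|_{L^2}+\|n^A(t)\|_{L^\infty}+\|c^A(t)\|_{W^{1,\infty}}\leq M_0
\qquad\text{for all }t\geq0.
\]
\item[(ii)] \textbf{The radial limit.}
The problem
\begin{equation}\label{eq:radial}
\begin{cases}
\partial_tN=\Delta N-\nabla\cdot(N\nabla C),\qquad-\Delta C+C=N,\\
N(t),\,C(t)\in H_0^1,\qquad
N(0,r)=\frac1{2\pi}\int_0^{2\pi}n_\ini(r,\theta)\,d\theta
\end{cases}
\end{equation}
has exactly one global radial strong solution, and for each $\delta>0$,
\[
\lim_{A\to\infty}\ \sup_{t\geq\delta}\|n^A(t)-N(t)\|_{L^2}=0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The plan of the proof is due to \cite{W}: compare $n$ with $N$ until $N$ is
small, and then propagate the smallness. The weight $r^2$, the two uses of the
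radial velocity (in the weighted energy and in the equation for the angular
mean), and the computation in Lemma~\ref{lem:small} also come from there. No
result of \cite{W} is assumed. Four parts of that proof are replaced.
\begin{enumerate}
\item[(a)] Lemma~\ref{lem:mixing} replaces the estimates of \cite{LZZ}, together
with the fractional product estimate and the approximation of the flux that were
needed to apply them.
\item[(b)] The test function $1-r^{-\beta}$ replaces the Bessel kernel,
parabolic $L^p$ theory, compactness of time translates, and Hopf's lemma in the
proof that $N$ decays.
\item[(c)] The inequality $\|u\cdot e_r\|_{L^2}\leq\|rw\|_{L^2}$ replaces the
pointwise analysis of the exterior Biot--Savart kernel.
\item[(d)] Local solutions are built from the scalar heat equation in the
weighted norm. The Stokes operator and the higher order estimates for
continuation are then not needed.
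\end{enumerate}
\end{remark}

\begin{remark}
Lemma~\ref{lem:mixing} adapts the doubling of variables behind Wiener's lemma and
the RAGE theorem, which Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}
brought to advection--diffusion. Coti Zelati, Hairer and Villringer
\cite[Section~4]{CHV} use the two-point function of a Fourier mode, and its trace
on the diagonal, for stochastic shear flows. Dividing by the amplitude and
passing to a limit is a familiar device for large drifts; see \cite{BHN}. The
useful feature here is that the whole flux, diffusive and nonlinear, only has to
be bounded in $L^2$. Like the theorem in \cite{W}, the argument gives no rate in
$A$.
\end{remark}

\noindent\textbf{Notation.}
\begin{itemize}
\item Function spaces and unmarked integrals are over $\Omega$, with
$dx=r\,dr\,d\theta$. We write $\|\cdot\|_p=\|\cdot\|_{L^p}$, and
$L^qX=L^q(0,\tau;X)$ when the time interval is clear.
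\item The angular modes of $f$ are
$f_k=\frac1{2\pi}\int_0^{2\pi}fe^{-ik\theta}d\theta$, and $f_{\neq}=f-f_0$. The
splitting $f=f_0+f_{\neq}$ is orthogonal in $L^2$ and for the Dirichlet form.
\item We set $u_r=u\cdot e_r$, $(a_1,a_2)^\perp=(-a_2,a_1)$, and
$\nabla^\perp\psi=(\nabla\psi)^\perp$.
\item Constants $K$ and $K_T$ may change between occurrences. They never depend
on $A$.
\end{itemize}

\section{Main ideas and proof of Theorem~\ref{thm:main}}
\subsection{Proof strategy and key estimates}
Everything reduces to a bound on $\|n\|_2$. We work on an interval
$[0,\tau_A]\subset[0,T]$ on which this norm does not exceed
\begin{equation}\label{eq:B}
B=1+\|n_\ini\|_2+\sup_{t\geq0}\|N(t)\|_2,
\end{equation}
and show that the value $B$ is not reached when $A$ is large.

\smallskip
\noindent\textbf{$\bullet$ Bounds independent of the amplitude.}
The field $V$ drops out of every energy identity with a radial weight. This
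gives bounds for $n$ in $L^\infty$, for $r^2(n,w)$ in $\cE_{\tau_A}$, and for $u$
in $H^1$ (Lemmas~\ref{lem:moser} and~\ref{lem:weighted}).

\smallskip
\noindent\textbf{$\bullet$ Correlation at two radii.}
For $k\neq0$, consider
\[
\Gamma(r,s)=\int_0^{\tau_A}n_k(t,r)\overline{n_k(t,s)}\,dt.
\]
Different circles turn at different speeds, and the equation gives
$(r^{-2}-s^{-2})\Gamma=O(A^{-1})$ in distributions. The energy bound makes
$\Gamma$ H\"older continuous uniformly in $A$. Hence $\Gamma$ tends to zero on
the diagonal as well, which yields $n_{\neq}\to0$ in $L^2L^2$
(Lemma~\ref{lem:mixing}). Two energy inequalities then give convergence to $N$
(Proposition~\ref{prop:compare}).

\smallskip
\noindent\textbf{$\bullet$ Decay of the radial density.}
If a radial solution has mass at most $M$, its outward drift $\partial_rC$ is at
most $M/r$. For $\beta>M$, the moment $\int(1-r^{-\beta})N$ therefore decreases,
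and its dissipation controls the growth coefficient in a logistic inequality for
$\|N\|_2^2$. Thus $B<\infty$ and $\|N(t)\|_2\to0$
(Proposition~\ref{prop:radial}).

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
\textbf{(i)} Proposition~\ref{prop:radial} provides $N$ and a time $T_0>0$ with
$\|N(T_0)\|_2<1$. By Proposition~\ref{prop:compare}, there is $A_0$ such that for
$A\geq A_0$ we have $T_*>T_0$, $\|n^A\|_2\leq B$ on $[0,T_0]$, and
$\|n^A(T_0)\|_2<2$. After time $T_0$ this norm is nonincreasing, by
Lemma~\ref{lem:small}. Hence $\|n^A\|_2\leq B$ on $[0,T_*)$.
Lemma~\ref{lem:weighted} now gives $T_*=\infty$, and Lemma~\ref{lem:moser} gives
$M_0$. Regularity and uniqueness are part of Proposition~\ref{prop:local}.

\textbf{(ii)} Given $0<\eta<1$, take $T>\delta$ with $\|N(T)\|_2<\eta$. For large
$A$, Proposition~\ref{prop:compare} gives $\|n^A-N\|_2<\eta$ on $[\delta,T]$.
Lemma~\ref{lem:small} applies to both $n^A$ and $N$ from time $T$ on, so
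$\|n^A(t)-N(t)\|_2\leq\|n^A(T)\|_2+\|N(T)\|_2<3\eta$ for $t\geq T$.
\end{proof}

\section{Elliptic and velocity estimates}
\subsection{Standard inequalities}
For $f\in H_0^1$, the inequalities of Ladyzhenskaya and Nash hold in the form
\begin{equation}\label{eq:LN}
\|f\|_4^2\leq\|f\|_2\|\nabla f\|_2,\qquad
\|f\|_2^2\leq\|f\|_1\|\nabla f\|_2.
\end{equation}
For the first, extend $f$ by zero and integrate the product of the bounds
$|f|^2\leq\int_{\mathbb R}|f||\partial_if|\,dx_i$, $i=1,2$. The second then
follows from $\|f\|_2^3\leq\|f\|_1\|f\|_4^2$.

We also recall local elliptic regularity \cite[Chapters~8 and~9]{GT}. Let
$D\subset D'$ be either the annuli $\{1<r<3\}\subset\{1<r<4\}$, or the disks of
radii $\frac12$ and $1$ about a point of $\{r\geq3\}$. Let $g\in H^1(D')$, with
$g=0$ on $r=1$ in the first case. Then, for $j=0,1,2$,
\begin{equation}\label{eq:GT}
\begin{aligned}
\|g\|_{H^{j+2}(D)}&\leq K\bigl(\|\Delta g\|_{H^j(D')}+\|g\|_{H^1(D')}\bigr),\\
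\|g\|_{W^{2,4}(D)}&\leq K\bigl(\|\Delta g\|_{L^4(D')}+\|g\|_{L^4(D')}\bigr).
\end{aligned}
\end{equation}
Cover $\Omega$ by such sets $D$, with the sets $D'$ having bounded overlap. For
the solution $c\in H_0^1$ of $-\Delta c+c=n$, testing with $c$ and then using
\eqref{eq:GT} and Sobolev embedding gives
\begin{equation}\label{eq:c}
\|c\|_{H^2}\leq K\|n\|_2,\qquad
\|c\|_{W^{1,\infty}}\leq K(\|n\|_2+\|n\|_4).
\end{equation}

\subsection{Recovering the velocity from the vorticity}
\begin{lemma}\label{lem:velocity}
If $r^2w\in L^2$, there is exactly one $u\in H^1$ with $\curl u=w$,
$\nabla\cdot u=0$, and $u_r=0$ on $r=1$. It satisfies $(u_r)_0=0$ and, for
$j=0,1,2$,
\begin{equation}\label{eq:u}
\|u\|_2\leq\|r^2w\|_2,\qquad\|u_r\|_2\leq\|rw\|_2,\qquad
\|u\|_{H^{j+1}}\leq K(\|u\|_2+\|w\|_{H^j}).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ consist of the functions $\varphi\in H^1_{\rm loc}(\overline\Omega)$
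with $\nabla\varphi\in L^2$ and $\varphi=0$ on $r=1$. By Cauchy--Schwarz,
$|\varphi(r,\theta)|^2\leq\log r\int_1^\infty|\partial_s\varphi(s,\theta)|^2s\,ds$.
Since $\int_1^\infty r^{-3}\log r\,dr=\frac14$, we get
\begin{equation}\label{eq:hardy}
\|r^{-2}\varphi\|_2\leq\tfrac12\|\nabla\varphi\|_2\qquad(\varphi\in Z).
\end{equation}
Thus $Z$ is a Hilbert space with norm $\|\nabla\varphi\|_2$, and the Riesz
theorem gives $\psi\in Z$ with $\|\nabla\psi\|_2\leq\|r^2w\|_2$ and
\begin{equation}\label{eq:psi}
\int\nabla\psi\cdot\nabla\varphi=-\int w\varphi\qquad(\varphi\in Z).
\end{equation}
Set $u=\nabla^\perp\psi$. It is divergence free with curl $w$, and
$u_r=-r^{-1}\partial_\theta\psi$ has zero angular mean. The choice
$\varphi=\psi_{\neq}$ and the Poincar\'e inequality on circles yield
\[
\|u_r\|_2^2\leq\|\nabla\psi_{\neq}\|_2^2
\leq\|rw\|_2\|r^{-1}\psi_{\neq}\|_2\leq\|rw\|_2\|u_r\|_2.
\]
Next apply \eqref{eq:GT} with $g=\psi$ on the annulus, and with $g$ equal to
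$\psi$ minus its mean on each disk. In both cases
$\|g\|_{H^1(D')}\leq K\|u\|_{L^2(D')}$. Summing the squares proves the last
estimate in \eqref{eq:u}. In particular $u\in H^1$, and $u_r$ vanishes on $r=1$
because $\psi$ does.

For uniqueness, let $u$ be any solution with $w=0$. Then $u_1-iu_2$ is a square
integrable holomorphic function of $z=x_1+ix_2$, so
$z(u_1-iu_2)=\sum_{m\geq1}a_mz^{-m}$. The real part of this function is $ru_r$,
which vanishes on $r=1$. Hence all $a_m$ are zero.
\end{proof}

\section{A priori estimates for the density and vorticity}
In this section, $(n,c,u,w)$ is the solution from Proposition~\ref{prop:local},
for arbitrary admissible data and $A\geq1$. By part (ii) of that proposition,
the equations for $n$ and $w$ may be tested with any $\varphi$ such that
$r^{-2}\varphi\in L^2H_0^1$.

\subsection{Uniform \texorpdfstring{$L^\infty$}{L-infinity} bounds}
For $p\geq2$, multiplication of the density equation by $pn^{p-1}$ gives
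\begin{equation}\label{eq:Lp}
\frac d{dt}\|n\|_p^p+\frac{4(p-1)}p\|\nabla n^{p/2}\|_2^2
=(p-1)\int n^p(n-c).
\end{equation}
The chain rule in time is valid because $\partial_tn\in L^2L^2$ and $n$ is
continuous in every $L^q$, $2\leq q<\infty$. The integrations by parts are valid
because $n(t)\in H^2\cap H_0^1\subset L^\infty$ for almost every $t$. We apply
the Moser--Alikakos iteration \cite{A} to this identity.

\begin{lemma}\label{lem:moser}
If $B\geq1$ and $\|n\|_2\leq B$ on $[0,\tau]$, then on this interval
\[
\|n\|_\infty+\|c\|_{W^{1,\infty}}\leq KB(B+\|n_\ini\|_\infty),
\]
where $K$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $m=B+\|n_\ini\|_\infty$ and $m_p=\max\{m,\sup_{[0,\tau]}\|n\|_p\}$, so that
$m_2=m$ and $\|n_\ini\|_p\leq m$. Let $p\geq4$, $z=n^{p/2}$, and $Y=\|z\|_2^2$.
Since $c\geq0$, the right side of \eqref{eq:Lp} is at most
\[
pB\|z\|_4^2\leq pB\|z\|_2\|\nabla z\|_2\leq\|\nabla z\|_2^2+p^2B^2Y.
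\]
Nash's inequality gives $\|\nabla z\|_2^2\geq Y^2/m_{p/2}^p$, whence
$Y'\leq Y(p^2B^2-Y/m_{p/2}^p)$. Therefore
$Y\leq\max\{m^p,p^2B^2m_{p/2}^p\}$, and so $m_p\leq(pB)^{2/p}m_{p/2}$. Taking
$p=2^j$, we find
\[
\|n\|_\infty\leq m\prod_{j\geq2}(2^jB)^{2^{1-j}}=8Bm.
\]
The bound for $c$ follows from \eqref{eq:c}.
\end{proof}

\subsection{Weighted bounds and continuation}
\begin{lemma}\label{lem:weighted}
Suppose that $\tau\leq T$, $B\geq1$, and $\|n\|_2\leq B$ on $[0,\tau]$. Then
\begin{equation}\label{eq:weighted}
\|r^2(n,w)\|_{\cE_\tau}+\sup_{[0,\tau]}\|u\|_{H^1}\leq K_T,
\end{equation}
where $K_T$ depends only on $T$, $B$, and the data. In particular, $T_*=\infty$
if $\|n\|_2$ is bounded on $[0,T_*)$.
\end{lemma}

\begin{proof}
Write $f=(n,w)$, $b_1=\nabla c$, and $b_2=e_\theta$. Both $b_i$ are bounded, by
Lemma~\ref{lem:moser}, and
\[
\partial_tf_i+(V+u)\cdot\nabla f_i-\Delta f_i=-\nabla\cdot(nb_i).
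\]
Let $\alpha\in\{0,2\}$ and $h=r^\alpha f$. Test with $r^{2\alpha}f_i$ and sum over
$i$. Since $V\cdot e_r=0$,
\[
\frac12\frac d{dt}\|h\|_2^2+\|\nabla h\|_2^2
=\int\Bigl(\frac{\alpha^2}{r^2}+\frac{\alpha u_r}r\Bigr)|h|^2
+\sum_{i=1}^2\int h_1b_i\cdot\Bigl(\nabla h_i+\frac\alpha rh_ie_r\Bigr).
\]
Young's inequality turns this into
\begin{equation}\label{eq:h}
\frac d{dt}\|h\|_2^2+\|\nabla h\|_2^2
\leq K_T\|h\|_2^2+2\alpha\int\frac{|u_r|}r|h|^2.
\end{equation}
With $\alpha=0$ we obtain $\|f\|_{\cE_\tau}\leq K_T$, and hence
$\int_0^\tau\|f\|_4^4\,dt\leq K_T$ by \eqref{eq:LN}.

Now let $\alpha=2$. Then $|h|^2/r=|h|^{3/2}|f|^{1/2}$, and \eqref{eq:u} gives
\[
\|u_r\|_2\leq\|w\|_2^{1/2}\|r^2w\|_2^{1/2}\leq K_T\|h\|_2^{1/2}.
\]
By H\"older's inequality, \eqref{eq:LN}, and Young's inequality,
\begin{align*}
4\int\frac{|u_r|}r|h|^2
\leq4\|u_r\|_2\|h\|_4^{3/2}\|f\|_4^{1/2}
&\leq K_T\|h\|_2^{5/4}\|\nabla h\|_2^{3/4}\|f\|_4^{1/2}\\
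&\leq\tfrac12\|\nabla h\|_2^2+K_T\|f\|_4^{4/5}\|h\|_2^2.
\end{align*}
As $\int_0^\tau\|f\|_4^{4/5}dt\leq K_T$, Gronwall's inequality in \eqref{eq:h}
bounds $\|h\|_{\cE_\tau}$. The bound for $u$ follows from \eqref{eq:u}. Finally,
if $\|n\|_2$ were bounded and $T_*$ finite, then \eqref{eq:weighted} with $T=T_*$
would contradict Proposition~\ref{prop:local}(ii).
\end{proof}

\subsection{Persistence of \texorpdfstring{$L^2$}{L2} smallness}
\begin{lemma}\label{lem:small}
If $\|n(t_0)\|_2<4$, then $\|n\|_2$ is nonincreasing on $[t_0,T_*)$.
\end{lemma}

\begin{proof}
Since $-\Delta c=n-c\in H_0^1$, we have
$\|n-c\|_2^2=\int\nabla c\cdot\nabla(n-c)\leq\frac14\|\nabla n\|_2^2$. By
\eqref{eq:Lp} with $p=2$ and \eqref{eq:LN},
\[
\frac d{dt}\|n\|_2^2+2\|\nabla n\|_2^2\leq\|n-c\|_2\|n\|_4^2
\leq\tfrac12\|n\|_2\|\nabla n\|_2^2.
\]
So $\|n\|_2$ does not increase while it is below $4$, and by continuity it stays
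below $4$.
\end{proof}

\subsection{Boundedness and decay of the radial density}
The proof below uses the radial inequality of Strauss \cite{S} and the bound on
$r\partial_rC$ by the mass, which is classical in radial chemotaxis (see, for
example, \cite{N}).

\begin{proposition}\label{prop:radial}
Problem \eqref{eq:radial} has a unique global radial strong solution, and
$(N,C,0,0)$ is the solution of \eqref{eq:system} with data $((n_\ini)_0,0)$.
Moreover, $\|N(t)\|_2$ is bounded and tends to zero as $t\to\infty$.
\end{proposition}

\begin{proof}
The data $((n_\ini)_0,0)$ are admissible and invariant under rotations. By
uniqueness, the corresponding solution of \eqref{eq:system} is invariant too.
Thus $u_r=(u_r)_0=0$, the transport terms vanish, and $w$ solves the heat
equation with zero data. Hence $w=0$ and $u=0$, and we have a radial solution
$(N,C)$ of \eqref{eq:radial} on $[0,T_*)$. Conversely, every radial strong
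solution of \eqref{eq:radial} solves \eqref{eq:system} with $u=0$, which proves
uniqueness. Set
\[
M=1+\|n_\ini\|_1,\qquad y=\|N\|_2^2,\qquad I=\int\frac Nr\leq\|N\|_1\leq M.
\]

\noindent\textbf{Step 1. A logistic inequality.}
For $r\geq1$,
\[
rN(r)^2\leq2\int_r^\infty N|\partial_sN|\,s\,ds\leq\|N\|_2\|\nabla N\|_2.
\]
Therefore $\int N^3\leq I\|N\|_2\|\nabla N\|_2\leq\|\nabla N\|_2^2+I^2y$. Insert
this in \eqref{eq:Lp} with $p=2$, and use $\|\nabla N\|_2\geq y/M$ from
\eqref{eq:LN}. The result is
\begin{equation}\label{eq:logistic}
y'\leq y\,(I^2-M^{-2}y).
\end{equation}
Hence $y\leq\max\{y(0),M^4\}$, and $T_*=\infty$ by Lemma~\ref{lem:weighted}.

\smallskip
\noindent\textbf{Step 2. A decreasing moment.}
Since $\partial_r(r\partial_rC)=r(C-N)\geq-rN$, we have
$r\partial_rC(r)\leq M+R\,\partial_rC(R)$ for $R>r$. The last term tends to zero
along a sequence $R\to\infty$, because $\nabla C\in L^2$. So
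$r\partial_rC\leq M$. Let $\beta=M+1$ and $q=\beta+2$, and test with
$\varphi=1-r^{-\beta}$, which vanishes on $r=1$:
\[
\frac d{dt}\int N\varphi=\int N(\Delta\varphi+\partial_rC\,\partial_r\varphi)
=\beta\int Nr^{-q}(r\partial_rC-\beta)\leq-\int Nr^{-q}.
\]
Now $0\leq\int N\varphi\leq M$, and $I^q\leq M^{q-1}\int Nr^{-q}$ by H\"older's
inequality. It follows that $\int_0^\infty I^q\,dt\leq M^q$, and thus
$\int_0^tI^2\,ds\leq M^2t^{1-2/q}$.

\smallskip
\noindent\textbf{Step 3. Decay.}
If $y\geq\eta>0$ for all times, \eqref{eq:logistic} would give
\[
\log y(t)\leq\log y(0)+M^2t^{1-2/q}-M^{-2}\eta t\to-\infty,
\]
which is absurd. Hence $\inf y=0$, and Lemma~\ref{lem:small} shows that $y\to0$.
\end{proof}

\section{Comparison with the radial solution}
\begin{proposition}\label{prop:compare}
Fix admissible data and $T>0$, and let $B$ be given by \eqref{eq:B}. For all
sufficiently large $A$, one has $T_*>T$ and $\|n^A\|_2\leq B$ on $[0,T]$. For
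$0<\delta<T$,
\[
\lim_{A\to\infty}\ \sup_{\delta\leq t\leq T}\|n^A(t)-N(t)\|_2=0.
\]
\end{proposition}

The size of $A$ enters only through the next lemma.

\subsection{Vanishing of the nonzero angular modes}
\begin{lemma}\label{lem:mixing}
For $A\geq1$, let $f^A$ satisfy
\[
\partial_tf^A+Ar^{-2}\partial_\theta f^A=\nabla\cdot G^A
\]
in distributions on $(0,\tau_A)\times\Omega$. Suppose that
$\|r^2f^A\|_{\cE_{\tau_A}}$ and $\|G^A\|_{L^2(0,\tau_A;L^2)}$ are bounded
independently of $A$. Then
\[
\lim_{A\to\infty}\int_0^{\tau_A}\|f^A_{\neq}\|_2^2\,dt=0.
\]
\end{lemma}

\begin{proof}
The hypothesis also bounds $f^A$ in $\cE_{\tau_A}$. Fix $k\neq0$ and $R>1$, write
$a=f^A_k$, and define
\[
\Gamma^A_k(r,s)=\int_0^{\tau_A}a(t,r)\overline{a(t,s)}\,dt,
\qquad1\leq r,s\leq R.
\]

\noindent\textbf{Step 1. Equicontinuity.}
We have $a(t,1)=0$ for almost every $t$, and
\[
\int_0^{\tau_A}|a(t,r)-a(t,r')|^2dt
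\leq|r-r'|\int_0^{\tau_A}\|\nabla f^A\|_2^2\,dt\leq K|r-r'|.
\]
By Cauchy--Schwarz, the family $(\Gamma_k^A)_{A\geq1}$ is uniformly bounded and
equicontinuous on $[1,R]^2$.

\smallskip
\noindent\textbf{Step 2. Identification of the limit.}
For real $\varphi\in C_c^\infty(1,R)$, put
$a_\varphi(t)=\int_1^Ra(t,r)\varphi(r)\,dr$. Testing the equation with
$\Phi=\varphi(r)e^{-ik\theta}/(2\pi r)$ gives
\[
a_\varphi'+ikA\,a_{\varphi/r^2}=g_\varphi,\qquad
g_\varphi=-\int G^A\cdot\nabla\Phi.
\]
Uniformly in $A$, the function $a_\varphi$ is bounded in
$(L^2\cap L^\infty)(0,\tau_A)$, and $g_\varphi$ is bounded in $L^2(0,\tau_A)$.
Take a second real $\chi\in C_c^\infty(1,R)$ and integrate the derivative of
$a_\varphi\overline{a_\chi}$:
\begin{multline*}
ikA\int_1^R\!\!\int_1^R(r^{-2}-s^{-2})\,\Gamma^A_k(r,s)\,\varphi(r)\chi(s)\,dr\,ds\\
=\int_0^{\tau_A}\bigl(g_\varphi\overline{a_\chi}+a_\varphi\overline{g_\chi}\bigr)dt
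-\bigl[a_\varphi\overline{a_\chi}\bigr]_0^{\tau_A}.
\end{multline*}
The right side is bounded in $A$. Since $\varphi$ and $\chi$ are arbitrary, any
uniform limit $\Gamma$ of $\Gamma_k^A$ along a sequence $A\to\infty$ satisfies
$(r^{-2}-s^{-2})\Gamma=0$. So $\Gamma$ vanishes for $r\neq s$, and by continuity
it vanishes everywhere. By Step~1 and the Arzel\`a--Ascoli theorem,
$\Gamma_k^A\to0$ uniformly on $[1,R]^2$.

\smallskip
\noindent\textbf{Step 3. Summation over the modes.}
Use the weight on $\{r>R\}$. On $\{r<R\}$, use Parseval's identity, and estimate
the modes $|k|>R^2$ by means of $|\partial_\theta f^A|\leq R|\nabla f^A|$. This
gives
\[
\int_0^{\tau_A}\|f^A_{\neq}\|_2^2\,dt
\leq2\pi\sum_{0<|k|\leq R^2}\int_1^R\Gamma_k^A(r,r)\,r\,dr+KR^{-2}+KR^{-4},
\]
with $K$ independent of $R$. Let $A\to\infty$, and then $R\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}
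\begin{proof}
We omit the superscript $A$. Let $\tau_A$ be the supremum of the times
$\tau<\min\{T,T_*\}$ such that $\|n\|_2\leq B$ on $[0,\tau]$. By continuity and
Lemma~\ref{lem:weighted}, $0<\tau_A<T_*$, and $\|n(\tau_A)\|_2=B$ unless
$\tau_A=T$. Put $Q=n(u+\nabla c)$. Lemmas~\ref{lem:moser} and~\ref{lem:weighted}
give
\begin{equation}\label{eq:bounds}
\|n\|_\infty+\|N\|_\infty+\|\nabla c\|_\infty+\|u\|_4+\|Q\|_2\leq K_T
\quad\text{on }[0,\tau_A].
\end{equation}
By \eqref{eq:weighted} and \eqref{eq:bounds}, Lemma~\ref{lem:mixing} applies with
$f^A=n$ and $G^A=\nabla n-Q$. Thus
\[
\varepsilon_A:=A^{-1}+\Bigl(\int_0^{\tau_A}\|n_{\neq}\|_2^2\,dt\Bigr)^{1/2}\to0
\qquad\text{as }A\to\infty.
\]

\noindent\textbf{Step 1. The nonzero modes at each time.}
Testing the density equation with $n_{\neq}$ gives
\[
\frac d{dt}\|n_{\neq}\|_2^2=-2\|\nabla n_{\neq}\|_2^2+2\int Q\cdot\nabla n_{\neq}
\leq\|Q\|_2^2\leq K_T.
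\]
Hence $\|n_{\neq}(t)\|_2^2\leq\|n_{\neq}(s)\|_2^2+K_T(t-s)$ for $s\leq t$. If
$t\geq\varepsilon_A$, average over $s\in[t-\varepsilon_A,t]$; otherwise take
$s=0$. For $0\leq t\leq\tau_A$, we obtain
\begin{equation}\label{eq:nonzero}
\|n_{\neq}(t)\|_2^2\leq K_T\varepsilon_A
+\mathbf 1_{\{t<\varepsilon_A\}}\|n_\ini\|_2^2.
\end{equation}

\noindent\textbf{Step 2. The zero mode.}
Let $g=n_0-N$, so that $g(0)=0$. Test the difference of the equations for $n$ and
$N$ with the radial function $g$. The term containing $V$ vanishes, and so does
$\int n_0u\cdot\nabla g$, since $(u_r)_0=0$. What remains is
\[
\frac12\frac d{dt}\|g\|_2^2+\|\nabla g\|_2^2
=\int\bigl(n_{\neq}u+(n-N)\nabla c+N\nabla(c-C)\bigr)\cdot\nabla g.
\]
By \eqref{eq:bounds}, and by \eqref{eq:c} applied to $c-C$,
\begin{gather*}
\|n_{\neq}u\|_2^2\leq\|n_{\neq}\|_\infty\|n_{\neq}\|_2\|u\|_4^2
\leq K_T\|n_{\neq}\|_2,\\
\|(n-N)\nabla c+N\nabla(c-C)\|_2^2\leq K_T\|n-N\|_2^2
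\leq K_T\bigl(\|g\|_2^2+B\|n_{\neq}\|_2\bigr).
\end{gather*}
Therefore $\frac d{dt}\|g\|_2^2\leq K_T(\|g\|_2^2+\|n_{\neq}\|_2)$, and
Gronwall's inequality gives $\|g\|_2^2\leq K_T\varepsilon_A$ on $[0,\tau_A]$.

\smallskip
\noindent\textbf{Step 3. Continuation to $T$.}
Adding this bound to \eqref{eq:nonzero}, we find
\begin{equation}\label{eq:final}
\|n(t)-N(t)\|_2^2\leq K_T\varepsilon_A
+\mathbf 1_{\{t<\varepsilon_A\}}\|n_\ini\|_2^2,\qquad0\leq t\leq\tau_A.
\end{equation}
Once $K_T\varepsilon_A<1$, this implies
$\|n(\tau_A)\|_2<\|N(\tau_A)\|_2+1+\|n_\ini\|_2\leq B$, so $\tau_A=T$. Since
$\varepsilon_A<\delta$ for large $A$, the convergence also follows from
\eqref{eq:final}.
\end{proof}

\appendix
\section{Local existence and uniqueness}\label{app:local}
We use the $L^2$ theory of the Dirichlet heat equation \cite{LM}. For
$f(0)\in L^2$ and $g\in L^2H^{-1}$, the equation $\partial_tf-\Delta f=g$ has a
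unique solution in $\cE_\tau$. Uniformly in $0<\tau\leq1$,
\begin{equation}\label{eq:heat}
\begin{aligned}
\|f\|_{\cE_\tau}&\leq K\bigl(\|f(0)\|_2+\|g\|_{L^2H^{-1}}\bigr),\\
\|f\|_{\cS_\tau}&\leq K\bigl(\|f(0)\|_{H^1}+\|g\|_{L^2L^2}\bigr),
\end{aligned}
\end{equation}
the second estimate holding when $f(0)\in H_0^1$ and $g\in L^2L^2$.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\textbf{Step 1. Existence in the weighted energy space.}
For a pair of vector fields $\xi=(\xi_1,\xi_2)\in L^\infty L^4$, consider the
linear system
\begin{equation}\label{eq:linear}
\begin{aligned}
\partial_tn-\Delta n&=-\nabla\cdot\bigl((V+\xi_1)n\bigr),\\
\partial_tw-\Delta w&=-\nabla\cdot\bigl((V+\xi_2)w+ne_\theta\bigr).
\end{aligned}
\end{equation}
In terms of $h=r^\alpha(n,w)$, with $\alpha\in\{0,2\}$, it reads
$\partial_th-\Delta h=Lh+\Lambda(\xi,h)$, where
\begin{align*}
Lh&=-2\alpha r^{-1}\partial_rh+\alpha^2r^{-2}h-V\cdot\nabla h
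-\bigl(0,\nabla\cdot(h_1e_\theta)\bigr),\\
\Lambda_i(\xi,h)&=-\nabla\cdot(\xi_ih_i)+\alpha r^{-1}(\xi_i\cdot e_r)h_i.
\end{align*}
At each time, $\|Lh\|_{H^{-1}}\leq KA\|h\|_2$ and
$\|\Lambda(\xi,h)\|_{H^{-1}}\leq K\|\xi\|_4\|h\|_4$. By \eqref{eq:LN},
\begin{equation}\label{eq:contraction}
\begin{aligned}
\|Lh\|_{L^2H^{-1}}&\leq KA\tau^{1/2}\|h\|_{\cE_\tau},\\
\|\Lambda(\xi,h)\|_{L^2H^{-1}}&\leq K\tau^{1/4}\|\xi\|_{L^\infty L^4}\|h\|_{\cE_\tau}.
\end{aligned}
\end{equation}
Problem \eqref{eq:system} is the case $\xi=(u+\nabla c,u)$. Take $\alpha=2$. By
\eqref{eq:c} and Lemma~\ref{lem:velocity}, this $\xi=\xi[h]$ is a linear function
of $h$, with $\|\xi[h]\|_4\leq K\|h\|_2$. Map $h$ to the solution of the heat
equation with data $h_\ini=r^2(n_\ini,w_\ini)$ and source
$Lh+\Lambda(\xi[h],h)$. By \eqref{eq:heat}, \eqref{eq:contraction}, and the
bilinearity of $\Lambda$, this map is a contraction of the ball of radius
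$1+2K\|h_\ini\|_2$ in $\cE_\tau$, for a time $\tau$ that depends only on $A$ and
an upper bound for $\|h_\ini\|_2$. The same estimates on short intervals give
uniqueness among all $h\in\cE_\tau$. Restarting the construction produces a
maximal time $T_*$ with the properties in (ii). The uniqueness in
Lemma~\ref{lem:velocity} shows that $u(0)=u_\ini$.

\smallskip
\noindent\textbf{Step 2. Uniqueness without weights.}
Take any strong solution on $[0,\tau]$ with the given data, and freeze its
coefficients $\xi=(u+\nabla c,u)\in L^\infty L^4$. By \eqref{eq:contraction},
applied on successive short intervals, the linear system \eqref{eq:linear} has
exactly one solution with $r^\alpha(n,w)\in\cE_\tau$, both for $\alpha=0$ and for
$\alpha=2$. The second class lies in the first, so the two solutions agree. The
given strong solution therefore has $r^2(n,w)\in\cE_\tau$, and its velocity is
the one in Lemma~\ref{lem:velocity}. Now (i) follows from Step~1.

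\smallskip
\noindent\textbf{Step 3. Strong regularity.}
Return to the solution of Step~1, on $[0,\tau]$ with $\tau<T_*$. Each of $f=n,w$
has $f(0)\in H_0^1$ and solves $\partial_tf-\Delta f=g-b\cdot\nabla f$, where
\[
(b,g)=\bigl(V+u+\nabla c,\ n(n-c)\bigr)\quad\text{and}\quad
(b,g)=\bigl(V+u,\ -r^{-1}\partial_\theta n\bigr),
\]
respectively. By \eqref{eq:LN}, \eqref{eq:c}, and \eqref{eq:u}, we have
$b\in L^2L^\infty$ and $g\in L^2L^2$. Freeze $b$ and $g$, and split $[0,\tau]$
into finitely many short intervals on which $\|b\|_{L^2L^\infty}$ is small. Since
\[
\|b\cdot\nabla\tilde f\|_{L^2L^2}\leq\|b\|_{L^2L^\infty}\|\tilde f\|_{L^\infty H^1},
\]
the second estimate in \eqref{eq:heat} and a contraction on each interval give a
solution $\tilde f\in\cS_\tau$ of the same linear problem. The difference
$z=f-\tilde f$ satisfies $z(0)=0$ and
$\frac d{dt}\|z\|_2^2\leq\|b\|_\infty^2\|z\|_2^2$, so it vanishes. Thus
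$n,w\in\cS_\tau$, and \eqref{eq:u} gives $u\in C([0,\tau];H^2)\cap L^2H^3$.

To estimate $\partial_tu$, write $\partial_tw=\nabla\cdot F$, where
$F=\nabla w-(V+u)w-ne_\theta\in L^2L^2$. For $\varphi\in Z$, \eqref{eq:hardy}
shows that $r^{-2}\varphi\in H_0^1$, so $\varphi$ is a valid test function. By
\eqref{eq:psi},
\begin{equation}\label{eq:ut}
\int\bigl(u(t)-u(s)\bigr)\cdot\nabla^\perp\varphi
=\int_s^t\!\!\int F\cdot\nabla\varphi\,dx\,d\sigma.
\end{equation}
Choosing $\varphi=\psi(t)-\psi(s)$ and using \eqref{eq:u}, we get
\[
\|u(t)-u(s)\|_{H^1}\leq K\int_s^t\bigl(\|F\|_2+\|\partial_tw\|_2\bigr)d\sigma.
\]
Hence $\partial_tu\in L^2H^1$, and the solution is strong.

\smallskip
\noindent\textbf{Step 4. Sign and mass.}
The negative part of $n$ satisfies
$\frac d{dt}\|n_-\|_2^2\leq\|\nabla c\|_\infty^2\|n_-\|_2^2$ and vanishes
initially, so $n\geq0$. Testing the elliptic equation with $c_-$ gives $c\geq0$.
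The flux $J=\nabla n-(V+u+\nabla c)n$ is integrable on $(0,\tau)\times\Omega$,
because $r^2J\in L^2L^2$ and $r^{-2}\in L^2$. We may therefore integrate
$\partial_tn=\nabla\cdot J$ against radial cutoffs tending to one, which yields
\[
\|n(t)\|_1-\|n_\ini\|_1=-\int_0^t\!\int_{\{r=1\}}\partial_rn\,d\theta\,ds.
\]
The right side is nonpositive, since $0\leq n(s)\in H^2\cap H_0^1$ for almost
every $s$. This proves (iii).
\end{proof}

\begin{remark}
Although $\Omega$ is not simply connected, the solution has a single-valued
pressure. Every divergence-free field in $C_c^\infty(\Omega)$ equals
$\nabla^\perp\varphi$ for some $\varphi\in Z$. By \eqref{eq:ut},
\[
\partial_tu-F^\perp=\partial_tu-\Delta u+w(V+u)^\perp-ne_r
\]
is orthogonal to all such fields, so it is a gradient by de Rham's theorem.
Moreover,
\[
w(V+u)^\perp=V\cdot\nabla u+u\cdot\nabla V+u\cdot\nabla u
-\nabla\bigl(V\cdot u+\tfrac12|u|^2\bigr),
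\]
and the Coriolis term $2Au^\perp=-2A\nabla\psi$ is a gradient as well. This
recovers the momentum equation of \eqref{eq:original} in the rotating frame.
\end{remark}

\end{document}
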